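# On universal nuclear and exact C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nuclear C\*-algebra of density $\kappa$ is *universal* if it contains a copy of every nuclear C\*-algebra of density at most $\kappa$. Universal exact C\*-algebras are defined likewise. Farah and Katsura asked whether such algebras exist for $\kappa=\aleph_1$, or for other uncountable $\kappa$. We prove in ZFC that there are none if $\aleph_1\le\kappa\le\aleph_\omega$ or $\kappa=\kappa^{\aleph_0}$. In fact, no exact C\*-algebra of such a density contains all AF algebras of that density.

In general the answer depends on large cardinals. If $0^\#$ does not exist, the same conclusion holds for every uncountable $\kappa$. Above a strongly compact cardinal, however, universal nuclear and universal exact algebras exist at every strong limit cardinal of countable cofinality.

## Introduction

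By Kirchberg's embedding theorem, every separable exact C\*-algebra is a subalgebra of the Cuntz algebra $\mathcal O_2$ (see [KP]). Thus $\mathcal O_2$ is universal both for the separable nuclear and for the separable exact algebras. Farah and Katsura [FK] asked whether there is a universal nuclear C\*-algebra of density $\aleph_1$ and, more generally, in which densities there is one. The same question arises for exact algebras.

For neighbouring classes the answer depends on the continuum hypothesis. Under CH the Calkin algebra is universal among all C\*-algebras of density $\aleph_1$, by a theorem of Farah, Hirshberg and Vignati [FHV]. If CH fails there is no such algebra, by Junge and Pisier [JP], but the obstruction comes from non-exact algebras. For nuclear algebras, [FHV, §4] shows by adding Cohen reals that a negative answer at $\aleph_1$ is consistent. Non-existence theorems for universal Banach spaces, such as those of Shelah and Usvyatsov [SU], give negative answers at certain cardinals when GCH fails. To our knowledge, no uncountable density had been decided in ZFC, or even under GCH.

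We start from the proof by Göbel, Shelah and Wallutis [GSW], after Grossberg and Shelah [GrS], that there is no universal locally nilpotent group of cardinality $\kappa=\kappa^{\aleph_0}$. They find two extensions which cannot be amalgamated, and attach one of the two to each branch of a tree which predicts embeddings. Since distinct branches have finite intersection, the resulting group is locally finite. In §1 we prove a quantitative failure of amalgamation for exact algebras and apply their argument (Theorem 1.5).

In the other densities we cannot afford all branches. Below the continuum we use almost disjoint branches to code a set of integers, which can be read off from any embedding (Theorem 2.3). Together with §1 this answers the question for $\aleph_1$ (Corollary 2.4). In countable cofinality we code the rank of a well-founded tree instead (Theorem 3.3). The consequences are collected in Corollary 3.5; in particular, a non-separable universal nuclear or exact algebra can exist only if $0^\#$ does. Finally we observe that such algebras do exist above a strongly compact cardinal (Theorem 4.1).

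Several tools are borrowed. The use of property (T) for non-exactness and non-separability goes back to Wassermann [W] and to Voiculescu's argument in [JP]. Lemma 1.3 is a form of an estimate of Pisier [P]. The counting of invariants in §2 is in the spirit of Kojman and Shelah [KS], and §4 adapts the existence theorem of [GrS].

Embeddings need not be unital. An algebra is *AF* if it has a directed family of finite-dimensional subalgebras with dense union; such algebras are nuclear. We write $\tau$ for normalized traces and $\mathfrak c=2^{\aleph_0}$. A *mean* is a finitely additive probability measure on all subsets of a set. For standard facts we refer to [BO] and [J].

## §1 Non-existence of universal algebras for $\kappa=\kappa^{\aleph_0}$

We first fix two groups and some of their representations. They will be used throughout.

Let $\Gamma=\mathrm{SL}_3(\mathbb Z)$. Let $E_0$ be its subgroup of signed permutation matrices, and let $E_1$ be generated by the involution $e_{12}\cdot\mathrm{diag}(1,-1,-1)$, where $e_{12}$ is the elementary matrix. These two finite groups generate all elementary matrices, hence $\Gamma$. Let $S$ be their disjoint union.

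In a unitary representation of $\Gamma$, let $p_0,p_1,p_\Gamma$ be the projections onto the vectors fixed by $E_0,E_1,\Gamma$. For $s\in E_i$ we have $\|sv-v\|\le2\|(1-p_i)v\|$. Since $\Gamma$ has Kazhdan's property (T), there is therefore $0<\gamma<1$, independent of the representation, such that
$$1-\tfrac12(p_0+p_1)\ \ge\ \gamma\,(1-p_\Gamma).\tag{1}$$
Put $\varepsilon=\gamma^2/20$. Fix irreducible representations $\pi_n$ of $\Gamma$ on spaces $H_n$ of strictly increasing finite dimensions $k_n$. The doubly transitive actions on finite projective planes provide these.

Let $G=\bigoplus_{j<\omega}(F_{j,0}*F_{j,1})$, where each $F_{j,i}$ is a countably infinite elementary abelian 2-group. This group is countable and residually finite. Hence it has unitary representations $\rho_n$ on $H_n$ with
$$\tau(\rho_n(g))\to0\qquad(1\neq g\in G).\tag{2}$$
To get them, take a slowly growing sequence of finite quotients. Fill $H_n$ with as many copies of the regular representation of the $n$-th quotient as possible, and let $G$ act trivially on the remainder.

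**Construction 1.1** Let $\Omega$ be a set with a *level* function $\mathrm{lev}\colon\Omega\to\omega$. For $P\subseteq\Omega$ and $g\in\Gamma$, let
$$g_P\in\prod_{z\in\Omega}B(H_{\mathrm{lev}(z)})$$
have coordinate $\pi_{\mathrm{lev}(z)}(g)$ for $z\in P$, and $0$ elsewhere. For $g\in G$ define $g_P$ in the same way, using the $\rho_n$.

A *system* on $\Omega$ is a family of pairs $(P,K)$, where $P\subseteq\Omega$ and $K$ is one of the groups $E_i$ or $F_{j,i}$. We require that any two pairs $(P,K)$, $(P',K')$ satisfy one of the following:

- the level is bounded on $P\cap P'$;
- $K=K'$;
- $K$ and $K'$ are commuting subgroups of $G$.

The *algebra of the system* is the C\*-algebra generated by all $g_P$ with $(P,K)$ in the system and $g\in K$. □

**Lemma 1.2** *The algebra of a system is AF.*

**Proof.** Take finitely many generators, and split $\Omega$ into the atoms of the Boolean algebra generated by their supports. On an atom of bounded level the generators lie in a finite sum of matrix algebras, since their coordinates depend only on the level. On any other atom the groups involved are pairwise equal or commuting, so the group elements involved generate a finite group. Hence the given generators generate a finite-dimensional algebra. □

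Exactness is used only through the next estimate.

**Lemma 1.3** *Let $x_1,\dots,x_d$ be contractions in a unital exact C\*-algebra $N$, and let $w_1,\dots,w_d\in G$ freely generate a free group. Then*
$$\limsup_{n\to\infty}\ \sup_\theta\Big|\sum_{i=1}^d\tau\big(\theta(x_i)\rho_n(w_i)^*\big)\Big|\le2\sqrt d,$$
*where $\theta$ runs over the complete contractions $N\to B(H_n)$.*

**Proof.** A faithful representation of an exact algebra factors approximately through matrix algebras by unital completely positive maps [BO, Theorem 3.9.1]. Together with Wittstock's extension theorem [BO, Appendix B], this gives the following for each $\eta>0$. There are $m$ and contractions $a_i\in M_m$ such that, for all $n$ and $\theta$, some complete contraction $\psi\colon M_m\to B(H_n)$ satisfies $\|\psi(a_i)-\theta(x_i)\|\le\eta$. So it suffices to treat $\psi$ and the $a_i$.

By Wittstock's factorization theorem, $\psi(a)=Y^*(a\otimes1)X$ for contractions $X,Y\colon H_n\to\mathbb C^m\otimes L$, where $L$ is a Hilbert space. We give operators with domain $H_n$ the inner product $\langle X,Y\rangle=\tau(Y^*X)$, with norm $\|\cdot\|_2$. Let $\Lambda$ act on $\mathrm{Hom}(H_n,\mathbb C^m)$ by $\Lambda Z=\sum_i a_iZ\rho_n(w_i)^*$. The sum to be estimated is $\langle(\Lambda\otimes1)X,Y\rangle$.

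Let $X_l\colon H_n\to\mathbb C^m$ be the components of $X$ in an orthonormal basis of $L$, so that $\sum_l X_l^*X_l\le1$. The Cauchy–Schwarz inequality in $M_m$ gives
$$\sum_l|\langle X_l,Z\rangle|^2=\frac1{k_n^2}\sum_l|\mathrm{Tr}(X_lZ^*)|^2\le\frac m{k_n^2}\sum_l\mathrm{Tr}(ZX_l^*X_lZ^*)\le\frac m{k_n}\|Z\|_2^2 .$$
Since $\mathrm{Hom}(H_n,\mathbb C^m)$ has dimension $mk_n$, it follows for every integer $q\ge1$ that
$$\|(\Lambda\otimes1)X\|_2^{2q}\le\sum_l\langle(\Lambda^*\Lambda)^qX_l,X_l\rangle\le m^2\,\tau\big((\Lambda^*\Lambda)^q\big).$$

The last trace does not depend on $\psi$. By (2), its upper limit is at most the number of trivial words $w_{i_1}^{-1}w_{i_2}\cdots w_{i_{2q-1}}^{-1}w_{i_{2q}}$. When such a word is read from the left, $q$ letters increase the reduced length, with at most $d$ choices each, and the other letters are forced. So there are at most $2^{2q}d^q$ such words. We obtain the bound $2m^{1/q}\sqrt d$, and let $q\to\infty$. □

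We now prove the failure of amalgamation, in the approximate form which will be needed in §3.

**Proposition 1.4** *Let $A,A'$ be the algebras of systems on $\Omega,\Omega'$, and let $h,h'$ embed them into one exact algebra $N$. For $n\ge n_0$ let $R_n\subseteq\Omega$ and $R_n'\subseteq\Omega'$ be non-empty sets of points of level $n$ such that*
$$s_{R_n}\in A,\qquad s_{R_n'}\in A',\qquad\|h(s_{R_n})-h'(s_{R_n'})\|\le\varepsilon\qquad(s\in S).$$
*Then there are means $\mu_z$ on $R_n$, for $z\in R_n'$, with the following property. If $(P,F_{j,0})$ belongs to the first system and $(Q,F_{j,1})$ to the second, then*
$$\lim_{n\to\infty}\ \sup_{z\in Q\cap R_n'}\mu_z(P\cap R_n)=0,$$
*where an empty supremum is $0$.*

**Proof.** We may assume that $N$ is unital. Fix $z\in R_n'$ and write $R=R_n$. Representations extend from subalgebras, so there are a representation $\sigma$ of $N$ on a space $\mathcal K$ and an isometry $V\colon H_n\to\mathcal K$ with $\sigma h'(a)V=Va(z)$ for $a\in A'$.

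Put $e=\sigma h(1_R)$. The group $\Gamma$ acts unitarily on $\mathrm{Hom}(H_n,e\mathcal K)$ by $X\mapsto\sigma h(g_R)X\pi_n(g)^*$. Let $V'$ be the orthogonal projection of $V$ onto the fixed vectors of this action. We have $\|V-eV\|_2\le\varepsilon$, and each $s\in S$ moves $eV$ by at most $\varepsilon$. Thus (1) gives $\|V-V'\|_2\le\varepsilon+\varepsilon/\sqrt\gamma$, and so $\|V'\|_2\ge\frac12$. For $Y\subseteq R$ with $1_Y\in A$ put
$$\mu_z(Y)=\|\sigma h(1_Y)V'\|_2^2\,/\,\|V'\|_2^2,$$
and extend $\mu_z$ to a mean on $R$.

Now let $P,Q$ be as in the statement, suppose that $z\in Q$, and put $W=\sigma h(1_{P\cap R})V'$. Since $1_{P\cap R}$ is central in $A$, the vector $W$ is fixed by $\Gamma$ and is an orthogonal projection of $V$. Hence
$$\mu_z(P\cap R)\le4\|W\|_2^2=4\,\tau(W^*V).$$
As $\pi_n$ is irreducible, $W^*W$ is a scalar, so $W$ is a contraction. For the same reason each $\rho_n(g)$ is a linear combination of elements of $\pi_n(\Gamma)$. Therefore
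$$\sigma h(g_P)W=W\rho_n(g)\quad(g\in F_{j,0}),\qquad\sigma h'(g_Q)V=V\rho_n(g)\quad(g\in F_{j,1}).$$

Choose distinct non-trivial $g_1,\dots,g_d\in F_{j,0}$ and distinct non-trivial $g_1',\dots,g_d'\in F_{j,1}$. By the normal form in a free product, the elements $w_i=g_ig_i'$ are free. Put $x_i=h((g_i)_P)\,h'((g_i')_Q)$ and $\theta=W^*\sigma(\cdot)V$. Then $\theta(x_i)=\rho_n(g_i)W^*V\rho_n(g_i')$, whence
$$\tau\big(\theta(x_i)\rho_n(w_i)^*\big)=\tau(W^*V)\qquad(1\le i\le d).$$
The $x_i$ depend neither on $n$ nor on $z$. By Lemma 1.3, the upper limit of the suprema in the statement is at most $8/\sqrt d$. As $d$ is arbitrary, it is $0$. □

The tree argument of [GSW] can now be applied.

**Theorem 1.5** *If $\kappa=\kappa^{\aleph_0}$, then no exact C\*-algebra of density $\kappa$ contains all AF algebras of density at most $\kappa$.*

**Proof.** Let $N$ be exact of density $\kappa$, so that $|N|=\kappa$. On $\Omega=\omega$ put $\mathrm{lev}(n)=n$. For $i=0,1$ let $B_i$ be the algebra of the system consisting of $(\omega,F_{0,i})$ and all pairs $(\{n\},E_0)$, $(\{n\},E_1)$.

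Let $v\colon\omega\to N^S$. We say that an embedding $h\colon B_i\to N$ *follows* $v$ if $h(s_{\{n\}})=v(n)(s)$ for all $n$ and $s$. By Proposition 1.4, with $R_n=R_n'=\{n\}$ and $P=Q=\omega$, the algebras $B_0$ and $B_1$ cannot both have an embedding which follows $v$. Choose $i(v)$ such that $B_{i(v)}$ has none.

Now let $\Omega$ be the tree of finite sequences from $N^S$, with length as level. Take the pairs $(\{t\},E_0)$ and $(\{t\},E_1)$ for all nodes $t$, and the pair $(\{v{\restriction}n\mid n<\omega\},F_{0,i(v)})$ for each $v$. Distinct branches have finite intersection, so this is a system. Its algebra $A$ is AF, of density at most $\kappa^{\aleph_0}=\kappa$.

Suppose that $h\colon A\to N$ is an embedding. Define $v$ recursively by $v(n)(s)=h(s_{\{v\restriction n\}})$. The generators belonging to $v$ and to its nodes generate a copy of $B_{i(v)}$, on which $h$ follows $v$. This is a contradiction. □

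## §2 Non-existence of universal algebras below the continuum

Here we attach an AF algebra to each $r\subseteq\omega$, and recover $r$ from any embedding of it. The target need not be exact.

**Construction 2.1** Let $X\subseteq{}^\omega2$ be infinite and let $r\subseteq\omega$. Let $L$ be a Hilbert space with orthonormal basis $\{\delta_*\}\cup\{\delta_\alpha\mid\alpha\in X\}$. Let $q_*$ and $q_\alpha^i$ be the projections onto the lines spanned by $\delta_*$ and by $\delta_*+(-1)^i\delta_\alpha$. For $\alpha\in X$ and $s\in E_i$ define
$$b_\alpha(s)\in\prod_{t\in{}^{\omega>}2}B(H_{|t|}\otimes L)$$
to have coordinate $\pi_{|t|}(s)\otimes q_\alpha^i$ if $t\subseteq\alpha$ and $|t|\in r$, and $0$ otherwise. Let $A_r$ be the C\*-algebra generated by these elements.

The algebra $A_r$ is AF. Indeed, consider finitely many branches. Only finitely many nodes lie on two of them, and there the generators act on finite-dimensional spaces. At every other node at most one branch $\alpha$ is active. Since $q_\alpha^0q_\alpha^1=0$, it acts through a representation of $C^*(E_0)\oplus C^*(E_1)$. □

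For an $S$-tuple $x$ in a C\*-algebra put $\|x\|=\max_s\|x(s)\|$ and
$$\Lambda_n(x)=\sum_{i=0,1}\frac1{|E_i|}\sum_{s\in E_i}x(s)\otimes\overline{\pi_n(s)} .$$
Then $\|\Lambda_n(x)\|\le2\|x\|$. Fix an integer $k\ge\varepsilon^{-2}$. For a $k$-element set $U\subseteq X$ let $b_U=\frac1k\sum_{\beta\in U}b_\beta$. These averages detect $r$.

**Lemma 2.2** *Let $U\subseteq X$ have $k$ elements.*

(a) *If $n\notin r$, then $\|\Lambda_n(b_U)\|\le1-\gamma+2\varepsilon$.*

(b) *If $n\in r$, $\alpha\in X$ and all members of $U$ extend $\alpha{\restriction}n$, then $\Lambda_n(b_U)$ is positive of norm $1$, and*
$$\Lambda_n(b_U)-\gamma\Lambda_n(b_\alpha)\le1-\gamma+2\varepsilon .$$

**Proof.** Consider a node $t$ with $|t|\in r$, and let $p_0,p_1,p_\Gamma$ refer to $\pi_{|t|}\otimes\overline{\pi_n}$. Then $p_\Gamma\ne0$ exactly if $|t|=n$. For $\beta\supseteq t$, the $t$-coordinate of $\Lambda_n(b_\beta)$ is the projection $p_0\otimes q_\beta^0+p_1\otimes q_\beta^1$. This projection dominates $p_\Gamma\otimes q_*$.

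A sum of at most $k$ operators $q_\beta^i-\frac12q_*$, with distinct $\beta$ and fixed $i$, has norm at most $\frac12(\sqrt k+1)\le\sqrt k$. So $\Lambda_n(b_U)$ is within $2\varepsilon$ of the operator $M$ with coordinates
$$c_t\cdot\tfrac12(p_0+p_1)\otimes q_*\qquad(|t|\in r),$$
where $c_t$ is the proportion of members of $U$ extending $t$. If $n\notin r$, then $\|M\|\le1-\gamma$ by (1). This proves (a).

In case (b), let $e\neq0$ be the projection $p_\Gamma\otimes q_*$ in the coordinate $\alpha{\restriction}n$. Then $e\le\Lambda_n(b_U)\le1$ and $e\le\Lambda_n(b_\alpha)$. All other nodes of length $n$ have $c_t=0$, so (1) gives $M\le1-\gamma+\gamma e$. The assertion follows. □

For countable cofinality we need a covering condition on $\kappa$:

$(*)$ *For each $\nu<\kappa$ there is a family of at most $\kappa$ countable subsets of $\nu$ such that every countable subset of $\nu$ lies in one of them.*

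As is well known, $(*)$ holds for uncountable $\kappa\le\aleph_\omega$.

**Theorem 2.3** *Let $\aleph_0<\kappa<\mathfrak c$, and suppose that $\mathrm{cf}\,\kappa>\omega$ or that $(*)$ holds. Then no C\*-algebra of density $\kappa$ contains all AF algebras of density at most $\kappa$.*

**Proof.** Let $N$ have density $\kappa$; we may assume that it is unital. Let $D\subseteq N^S$ be dense, with $|D|=\kappa$. We choose $X\subseteq{}^\omega2$ and a family $\mathcal Z$ of at most $\kappa$ subsets of $D$ as follows.

- If $\mathrm{cf}\,\kappa>\omega$, let $|X|=\kappa$. Order $D$ in type $\kappa$, and let $\mathcal Z$ consist of the proper initial segments.
- Otherwise let $|X|=\aleph_1$. Write $D=\bigcup_{i<\omega}D_i$ with $|D_i|<\kappa$. By $(*)$, let $\mathcal Z$ be a family of countable sets such that each countable subset of each $D_i$ lies in a member of $\mathcal Z$.

For $x\in N^S$ and $n<\omega$, fix a state $\varphi_{x,n}$ of $N\otimes B(\overline{H_n})$ maximizing the real part of its value at $\Lambda_n(x)$. For $y\in D$ and $Z\in\mathcal Z$, let $r(y,Z)$ be the set of all $n$ such that
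$$\mathrm{Re}\,\varphi_{x,n}(\Lambda_n(y))>1-\gamma/2\tag{3}$$
for some average $x$ of $k$ elements of $Z$, repetitions being allowed. Since $\kappa<\mathfrak c$, there is $r\subseteq\omega$ different from all the sets $r(y,Z)$. We claim that $A_r$ does not embed into $N$.

Suppose that $A_r\subseteq N$. Choose $y_\alpha\in D$ with $\|y_\alpha-b_\alpha\|\le\varepsilon$. In the first case put $X'=X$. In the second, choose an uncountable $X'\subseteq X$ such that all $y_\alpha$ with $\alpha\in X'$ lie in one $D_i$.

Call a node *large* if infinitely many members of $X'$ extend it. Let $I$ be the set of members of $X'$ all of whose nodes are large; then $X'\setminus I$ is countable. Choose a countable $X_0\subseteq X'$ containing infinitely many extensions of each large node. Then choose $Z\in\mathcal Z$ containing $y_\beta$ for all $\beta\in X_0$. In both cases $|Z|+\aleph_0<|I|$.

First let $n\in r$ and $\alpha\in I$. Take a $k$-element set $U\subseteq X_0$ of extensions of $\alpha{\restriction}n$. Put $x=\frac1k\sum_{\beta\in U}y_\beta$ and $\varphi=\varphi_{x,n}$. Since $\|\Lambda_n(x)-\Lambda_n(b_U)\|\le2\varepsilon$, Lemma 2.2(b) gives first $\varphi(\Lambda_n(b_U))\ge1-4\varepsilon$, and then $\varphi(\Lambda_n(b_\alpha))\ge1-6\varepsilon/\gamma$. Thus
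$$\mathrm{Re}\,\varphi(\Lambda_n(y_\alpha))\ge1-8\varepsilon/\gamma>1-\gamma/2 .$$
So $r\subseteq r(y_\alpha,Z)$ for every $\alpha\in I$.

Now let $n\notin r$, and fix $x$. If (3) held with $y=y_\alpha$ for all $\alpha$ in some $k$-element set $U$, averaging would give
$$\|\Lambda_n(b_U)\|>1-\gamma/2-2\varepsilon>1-\gamma+2\varepsilon,$$
contrary to Lemma 2.2(a). So it holds for fewer than $k$ branches $\alpha$.

There are at most $|Z|+\aleph_0<|I|$ pairs $(x,n)$ to consider. Hence some $\alpha\in I$ satisfies $r(y_\alpha,Z)=r$, which contradicts the choice of $r$. □

For $1\le n<\omega$, either $\aleph_n<\mathfrak c$ or $\aleph_n^{\aleph_0}=\aleph_n$. Theorems 1.5 and 2.3 therefore answer the first question of Farah and Katsura.

**Corollary 2.4** *There is no universal nuclear and no universal exact C\*-algebra of density $\aleph_1$, or of density $\aleph_n$ for any $1\le n<\omega$.* □

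## §3 Non-existence of universal algebras in countable cofinality

Up to and including Theorem 3.3, let $\kappa>\mathfrak c$ have cofinality $\omega$ and satisfy $(*)$. Then $\nu^{\aleph_0}\le\kappa$ for $\nu<\kappa$, and the inequality is strict by König's theorem. We also assume:

$(**)$ *Every infinite $\nu<\kappa$ carries a $\sigma$-algebra which contains the singletons, is generated by fewer than $\kappa$ sets, and admits no countably additive probability measure vanishing on points.*

Write $\mathbb T={}^{\omega>}\kappa$ as an increasing union of infinite sets $\mathbb T_i$ $(i<\omega)$ of size less than $\kappa$. Fix $\sigma$-algebras $\Sigma_i$ on $\mathbb T_i$ as in $(**)$, and put $\iota(t)=\min\{i\mid t\in\mathbb T_i\}$. Let $\mathcal F$ consist of those $f\colon\mathbb T\to\omega$ which either factor through $\iota$, or are, for some $i$, $\Sigma_i$-measurable on $\mathbb T_i$ and constant off $\mathbb T_i$. Then $|\mathcal F|\le\kappa$, and $\mathcal F$ is closed under composition with maps $\omega\to\omega$. Fix also $\ell\colon\omega\to\omega$ taking every value infinitely often.

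In this section a *tree* is a well-founded subtree of $\mathbb T$ with nodes of every length. Every ordinal $\alpha$ with $\omega\le\alpha<\kappa^+$ is the rank of a tree: take a copy of the set of finite decreasing sequences in $\alpha$.

**Construction 3.1** A *block* is an ordered pair $\beta=(\xi,\xi')$ of distinct points of ${}^\omega2$. Its level $\Delta(\beta)$ is the first place at which they differ. A *ladder* is a sequence $(\beta_n)_{n\ge n_0}$ of blocks with $\Delta(\beta_n)=n$, in which every point occurs only finitely often. We need a family $\mathcal L$ of at most $\mathfrak c$ ladders with the following property.

$(+)$ *Any two ladders in $\mathcal L$ share only finitely many blocks, and every somewhere dense subset of ${}^\omega2$ contains all points of some ladder in $\mathcal L$.*

To obtain it, list the $\mathfrak c$ pairs $(J,t)$, where $J$ is a countable dense subset of the cone above $t\in{}^{\omega>}2$. For each pair choose a point $x\notin J$ in this cone, different from the points chosen before. For $n\ge|t|$ choose $\xi_n,\xi_n'\in J$ extending $(x{\restriction}n)^\frown0$ and $(x{\restriction}n)^\frown1$. Both sequences converge to $x$. So we get a ladder, and $(+)$ holds.

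For a tree $T$ put
$$\Omega_T=\{(\beta,t)\mid\beta\text{ a block},\ t\in T,\ |t|=\ell(\Delta(\beta))\},\qquad\mathrm{lev}(\beta,t)=\Delta(\beta).$$
We take the following pairs.

1. For $\xi\in{}^\omega2$, the pairs $(C_\xi^0,E_0)$ and $(C_\xi^1,E_1)$. Here $C_\xi^0$ and $C_\xi^1$ consist of the points whose block has first, respectively second, entry $\xi$.
2. For $\mathfrak l\in\mathcal L$, $j<\omega$ and $f\in\mathcal F$, the pair $(P,F_{j,0})$, where
$$P=\{(\beta,t)\mid\beta\in\mathfrak l,\ |t|\ge j,\ f(t{\restriction}j)>\Delta(\beta)\}.$$
3. For $\mathfrak l\in\mathcal L$ and $w\in T$ of length $j$, the pair $(Q,F_{j,1})$, where
$$Q=\{(\beta,t)\mid\beta\in\mathfrak l,\ t\supseteq w\}.$$

This is a system. Two distinct sets of the first kind have at most one block in common. A set of the first kind meets only finitely many blocks of a ladder, and two ladders share finitely many blocks. Groups with different $j$ commute. Finally, if $P$ and $Q$ have the same $j$, all levels on $P\cap Q$ are less than $f(w)$.

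The algebra $A_T$ of this system is AF and has density at most $\kappa$. □

The next lemma turns the means of Proposition 1.4 into a comparison of ranks.

**Lemma 3.2** *Let $T,T'$ be trees. For $n\ge n_0$ and $u\in T'$ of length $\ell(n)$, let $\mu_{n,u}$ be a mean on the nodes of $T$ of length $\ell(n)$. Suppose that for all $w\in T'$ and $f\in\mathcal F$,*
$$\lim_{n\to\infty}\ \sup_{u\supseteq w}\ \mu_{n,u}\{t\mid f(t{\restriction}|w|)>n\}=0.\tag{4}$$
*Then $\mathrm{rank}\,T'\le\mathrm{rank}\,T$.*

**Proof.** Fix $w\in T'$. For $u\supseteq w$ let $\mu^w_{n,u}$ be the image of $\mu_{n,u}$ under $t\mapsto t{\restriction}|w|$. Let $\mathcal M_w$ be the set of means on $\mathbb T$ which lie, for every $m$, in the pointwise closure of $\{\mu_{n,u}^w\mid n\ge m,\ u\supseteq w\}$. We claim that
$$\lim_{m\to\infty}\ \sup_{\mu\in\mathcal M_w}\mu\{f>m\}=0\qquad(f\in\mathcal F).\tag{5}$$
Otherwise there are $\eta>0$, a strictly increasing sequence $n(m)$ and nodes $u_m\supseteq w$ with $\mu^w_{n(m),u_m}\{f>m\}>\eta$. Then the function $t\mapsto n(f(t))$ belongs to $\mathcal F$ and violates (4).

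Next we show that for each $\eta>0$ there is a finite set of measure at least $1-2\eta$ for all $\mu\in\mathcal M_w$. By (5) for $\iota$, there is $i$ with $\mu(\mathbb T_i)\ge1-\eta$ for all these $\mu$. By (5) again, each $\mu$ is countably additive on $\Sigma_i$. So by $(**)$ it is a sum of point masses on $\Sigma_i$.

Suppose that no finite $Y$ satisfies $\mu(\mathbb T_i\setminus Y)\le\eta$ for all $\mu\in\mathcal M_w$. We can then choose recursively disjoint finite sets $Y_m\subseteq\mathbb T_i$ and means $\mu_m\in\mathcal M_w$ with $\mu_m(Y_m)>\eta$. The function equal to $m$ on $Y_m$ and to $0$ elsewhere contradicts (5).

Hence there are finite sets $Y(w)$, for $w\in T'$, with $\mu(Y(w))\ge1-2^{-|w|-1}$ for all $\mu\in\mathcal M_w$. For $u\in T'$ put
$$Y^*(u)=\{t\in T\mid|t|=|u|\text{ and }t{\restriction}j\in Y(u{\restriction}j)\text{ for all }j\le|u|\}.$$
This set is finite. Let $\mu$ be a cluster point of the $\mu_{n,u}$ as $n\to\infty$ with $\ell(n)=|u|$. The image of $\mu$ under $t\mapsto t{\restriction}j$ lies in $\mathcal M_{u\restriction j}$. So
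$$\mu(Y^*(u))\ge1-\sum_{j\le|u|}2^{-j-1}>0,$$
and $Y^*(u)$ is non-empty.

Assign to $u$ the largest rank in $T$ of a member of $Y^*(u)$. Since $t\in Y^*(u)$ implies $t{\restriction}j\in Y^*(u{\restriction}j)$, this ordinal strictly decreases when $u$ is extended. The lemma follows. □

**Theorem 3.3** *Let $\kappa>\mathfrak c$ have cofinality $\omega$ and satisfy $(*)$ and $(**)$. Then no exact C\*-algebra of density $\kappa$ contains all AF algebras of density at most $\kappa$.*

**Proof.** Suppose that $N$ is such an algebra. Choose an increasing sequence of C\*-subalgebras $N_i$ with dense union and $|N_i|<\kappa$. For each tree $T$ fix an embedding $h_T\colon A_T\to N$.

For every $\xi\in{}^\omega2$ there is $i$ such that the images under $h_T$ of the finitely many generators belonging to $C_\xi^0$ and $C_\xi^1$ are within $\varepsilon/4$ of elements of the unit ball of $N_i$. By Baire's theorem, one $i$ serves a somewhere dense set of $\xi$. By $(+)$, it serves all points of a ladder $(\beta_n)_{n\ge n_0}\in\mathcal L$.

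Let $R_n\subseteq\Omega_T$ be the set of points with block $\beta_n=(\xi_n,\xi_n')$. Then $R_n=C^0_{\xi_n}\cap C^1_{\xi_n'}$, so each $s_{R_n}$ is a product of two of these generators. Hence there are $x_n\in N_i^S$ with
$$\|h_T(s_{R_n})-x_n(s)\|\le\varepsilon/2\qquad(s\in S,\ n\ge n_0).$$

There are at most $\sum_i|N_i|^{\aleph_0}\le\kappa$ such sequences $(x_n)_{n\ge n_0}$, but there are $\kappa^+$ ranks. So two trees $T,T'$ with $\mathrm{rank}\,T<\mathrm{rank}\,T'$ give the same sequence. Apply Proposition 1.4 to $h_T$ and $h_{T'}$, identifying $R_n$ and $R_n'$ with the sets of nodes of length $\ell(n)$ in $T$ and in $T'$. For the pairs of the second and third kind on the two chosen ladders, its conclusion is exactly (4). This contradicts Lemma 3.2. □

It remains to see when the hypotheses hold. The arguments are classical ones, due to Ulam and Solovay.

**Lemma 3.4** (a) *Condition $(**)$ holds for $\kappa=\aleph_\omega$, and for every strong limit $\kappa$ with no real-valued measurable cardinal below it.*

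(b) *If $0^\#$ does not exist, then $(*)$ holds for every uncountable cardinal, and $(**)$ for every uncountable limit cardinal.*

**Proof.** (a) For a strong limit use the power sets. For $\aleph_\omega$ we construct by induction a suitable $\sigma$-algebra on $\nu=\aleph_n$ with $\nu$ generators. The case $\nu=\aleph_0$ is trivial.

Given $\Sigma$ on $\nu$, fix injections $e_\beta\colon\beta\to\nu$ for $\beta<\nu^+$. Take the least $\sigma$-algebra on $\nu^+$ which contains a chosen copy of $\Sigma$ on each ordinal of size $\nu$, and makes the maps $\beta\mapsto e_\beta(\xi)$, $\beta>\xi$, measurable. A probability measure on it which vanishes on points also vanishes on each proper initial segment. Its image under $\beta\mapsto e_\beta(\xi)$ therefore gives positive mass to some point $\zeta_\xi<\nu$. Uncountably many $\xi$ have the same $\zeta_\xi$. This yields uncountably many disjoint sets of positive measure, which is impossible.

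(b) An infinite $\nu$ has at most $\nu^+$ constructible subsets. By Jensen's covering theorem, each countable subset of $\nu$ lies in a constructible subset of size at most $\aleph_1$. This gives $(*)$.

For $(**)$ let $\Sigma$ be generated by the constructible subsets of $\nu$, and suppose that it carries a probability measure vanishing on points. Forcing with the measure algebra adds a non-principal ultrafilter on these subsets. We show that the corresponding ultrapower of the constructible universe, formed with constructible functions, is well-founded.

Otherwise a set $Y$ of positive measure forces that ordinal-valued functions $\dot f_n$ represent a decreasing sequence. For each $n$ split $Y$, up to a null set, into countably many sets deciding $\dot f_n$. Paste the decided functions together to a function $g_n$. Then $g_{n+1}<g_n$ for all $n$ almost everywhere on $Y$, which is absurd.

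So the extension has a non-trivial elementary embedding of the constructible universe into itself. By Kunen's theorem it contains $0^\#$. But $0^\#$ cannot be added by set forcing (see [J, Ch. 18]). □

Combining the three theorems, we obtain our main result.

**Corollary 3.5** *Let $\kappa$ be uncountable. In each of the following cases, no exact C\*-algebra of density $\kappa$ contains all AF algebras of density at most $\kappa$. In particular, there is neither a universal nuclear nor a universal exact C\*-algebra of density $\kappa$.*

(a) *$\kappa\le\aleph_\omega$, or $\kappa=\kappa^{\aleph_0}$, or $\omega<\mathrm{cf}\,\kappa\le\kappa<\mathfrak c$.*

(b) *$0^\#$ does not exist.*

(c) *GCH holds and there is no measurable cardinal below $\kappa$.*

**Proof.** The last two cases of (a) are Theorems 1.5 and 2.3. In all other cases $(*)$ holds. If $\kappa<\mathfrak c$, use Theorem 2.3. If $\kappa\ge\mathfrak c$ and $\mathrm{cf}\,\kappa>\omega$, then $(*)$ gives $\kappa^{\aleph_0}=\kappa$, and Theorem 1.5 applies. Otherwise use Theorem 3.3 and Lemma 3.4. For (c), recall that under CH every real-valued measurable cardinal is measurable. □

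## §4 An observation on existence

Some hypothesis excluding large cardinals is needed in parts (b) and (c) of Corollary 3.5. This follows from a counterpart of the existence theorem for locally finite groups in [GrS].

**Theorem 4.1** *Let $\chi$ be strongly compact, and let $\kappa>\chi$ be a strong limit cardinal of cofinality $\omega$. Then there are a universal nuclear and a universal exact C\*-algebra of density $\kappa$.*

**Proof.** We treat nuclear algebras; the proof for exact algebras is the same. We use the standard fact that an infinite subset $Y$ of a nuclear algebra lies in a nuclear subalgebra of density at most $|Y|$.

First, an ultrapower $B^{\mathcal U}$ of a nuclear algebra $B$ by a $\chi$-complete ultrafilter is nuclear. Indeed, given countably many elements of $B^{\mathcal U}$, extend their coordinates at each index to a sequence generating a nuclear subalgebra of $B$. There are only $\mathfrak c<\chi$ isomorphism types of C\*-algebras with a distinguished generating sequence, so the type is constant on a set in $\mathcal U$. Hence the given elements lie in a nuclear subalgebra of $B^{\mathcal U}$.

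Choose cardinals $\chi\le\kappa_0<\kappa_1<\cdots$ with supremum $\kappa$ and $\kappa_n^{<\chi}=\kappa_n$. By strong compactness there is a fine $\chi$-complete ultrafilter $\mathcal U_n$ on $[\kappa_{n+1}]^{<\chi}$. Let $N_0$ be the $c_0$-sum of representatives of all nuclear algebras of cardinality at most $\kappa_0$, and put $N_{n+1}=N_n^{\mathcal U_n}$. Each $N_n$ has cardinality less than $\kappa$. So the inductive limit $N$ along the diagonal embeddings is nuclear, of density at most $\kappa$.

Let $A$ be nuclear of density at most $\kappa$. Call a C\*-subalgebra $B\subseteq A$ *full* if every C\*-subalgebra $C\subseteq A$ with $|C|<\chi$ has an embedding into $B$ which fixes $C\cap B$ pointwise.

Any $\kappa_n$ elements of $A$ lie in a full subalgebra of cardinality at most $\kappa_n$. To see this, close off in $\chi$ steps. At each step consider all subalgebras $C_0$ of size less than $\chi$ of the algebra obtained so far. For each isomorphism type over $C_0$ of an extension of size less than $\chi$ inside $A$, add one such extension. Since $\chi$ is inaccessible, there are at most $\chi$ types for each $C_0$, and the union of the stages is full. Thus we find full subalgebras $A_0\subseteq A_1\subseteq\cdots$ with dense union and $|A_n|\le\kappa_n$.

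The algebra $A_0$ lies in a nuclear algebra of cardinality at most $\kappa_0$, so it embeds into $N_0$. Suppose that an embedding $h_n\colon A_n\to N_n$ is given. Enumerate $A_{n+1}$ by $\kappa_{n+1}$, allowing repetitions. For $x\in[\kappa_{n+1}]^{<\chi}$ let $C_x$ be the subalgebra generated by the corresponding elements, and choose an embedding $g_x\colon C_x\to A_n$ fixing $C_x\cap A_n$. By fineness,
$$h_{n+1}(a)=[\,x\mapsto h_n(g_x(a))\,]$$
defines an embedding $A_{n+1}\to N_{n+1}$ extending $h_n$. Together these maps embed $A$ into $N$. Taking $A=c_0(\kappa)$ shows that $N$ has density exactly $\kappa$. □

Under GCH, then, an uncountable density carrying a universal nuclear or exact algebra must have countable cofinality and lie above a measurable cardinal. Every density of countable cofinality above a strongly compact cardinal does carry one. We do not decide the densities of countable cofinality between the first measurable and the first strongly compact cardinal. If GCH fails and $0^\#$ exists, there may be further densities not covered by the theorems above.
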